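\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\mc}{\mathcal C}

\begin{document}
\title[A sharp cubic diameter bound for $SL(n,q)$]{A sharp cubic bound for the diameter of Cayley graphs of special linear groups with a transvection among the generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babai's conjecture predicts that connected Cayley graphs of non-Abelian finite simple groups have polylogarithmic diameter. For generating sets of $SL(n,p)$ containing a transvection, Halasi proved the bound $O(n^{14}(\log p)^c)$, and bounds of the form $(n\log q)^{O(1)}$ are now known over all finite fields. We prove the bound $O(n^3(\log q)^c)$ when $q$ is odd or $q=2$, and we show that the exponent $3$ is best possible. For the other values of $q$ we obtain the exponent $4$. If $K$ is any field and the generating set of $SL(n,K)$ contains a transvection group, then the diameter is $O(n^3)$. This is sharp up to a constant factor for every infinite field.
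\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a generating set of a group $G$. The Cayley graph $\Cay(G,X)$ joins each $g\in G$ to the elements $gx$ with $x\in X\cup X^{-1}$, so its diameter is the word length needed to express all elements of $G$. The central problem on these diameters is due to Babai \cite[Conjecture 1.7]{BS}.

\begin{conj}\label{conj:Babai}
There is an absolute constant $c$ such that $\diam(\Cay(G,X))\leq(\log|G|)^c$ for every non-Abelian finite simple group $G$ and every generating set $X$ of $G$.
\end{conj}

Following the work of Helfgott \cite{He} on $SL(2,p)$, the conjecture was proved for groups of Lie type of bounded rank by Breuillard, Green and Tao \cite{BGT} and by Pyber and Szab\'o \cite{PS}. It is open in unbounded rank. For a classical group of rank $n$ over $\FF q$, Halasi, Mar\'oti, Pyber and Qiao \cite{HMPQ} proved the bound $q^{O(n(\log n)^2)}$. Bajpai, Dona and Helfgott \cite{BDH} obtained $(\log|G|)^{O(n^4)}$ for untwisted classical groups in large characteristic. See \cite{EMST} for a recent account.

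Pyber proposed to attack the classical groups in three steps: find a short word with a large fixed space, turn it into an element of minimal support, and bound the diameter when $X$ contains such an element (see \cite{Ha}). This paper concerns the last step for $G=SL(V)$, where $V$ is a vector space of dimension $n\geq3$ over a field $K$. Here the elements of minimal support are the \emph{transvections}, that is, the elements $t\in G$ for which $t-1$ has rank one. We write $t^\lambda=1+\lambda(t-1)$ and call $t^K=\{t^\lambda\,|\,\lambda\in K\}$ a \emph{transvection group}.

Halasi \cite{Ha} proved that the diameter is $O(n^{14}(\log p)^c)$ if $K=\FF p$ and $X$ contains a transvection. He also proved the bound $O(n^{12})$ if $K$ is arbitrary and $X$ contains a transvection group. (We quote the exponents from the arXiv version.) Garonzi, Halasi and Somlai \cite{GHS} obtained the bound $(n\log q)^{O(1)}$ for linear, symplectic and unitary groups over $\FF q$ with $q$ odd, apart from some cases with $q\in\{9,81\}$. Eberhard \cite{Eb} extended it to all finite classical groups generated by transvections. The last two theorems leave the exponent unspecified. We determine the correct exponent of $n$ for special linear groups over all prime fields and all fields of odd order.

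\begin{thm}\label{thm:q}
Let $X$ be a generating set of $G=SL(n,q)$ which contains a transvection. Then the following hold with an absolute constant $c$.
\begin{enumerate}
\item[(a)] If $q$ is odd or $q=2$, then $\diam(\Cay(G,X))=O(n^3(\log q)^c)$.
\item[(b)] For every $q$ we have $\diam(\Cay(G,X))=O(n^4(\log q)^c)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:K}
Let $K$ be any field and let $X$ generate $G=SL(n,K)$. If all elements of some transvection group have length at most $L$ over $X$, then
\[\diam(\Cay(G,X))=O(n^3+n^2L).\]
In particular, the diameter is $O(n^3)$ if $X$ contains a transvection group.
\end{thm}

The usual counting argument gives a lower bound which is only quadratic in $n$. Nevertheless, the exponent $3$ cannot be lowered.

\begin{thm}\label{thm:lower}
There is an absolute constant $c_1>0$ such that the following hold for all $n\geq8$.
\begin{enumerate}
\item[(a)] For every infinite field $K$, the group $G=SL(n,K)$ has a generating set $X$ containing a transvection group with $\diam(\Cay(G,X))\geq c_1n^3$.
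\item[(b)] For every $q$, the group $G=SL(n,q)$ has a generating set $X$ containing a transvection with
\[\diam(\Cay(G,X))\geq c_1\frac{n^3\log q}{\log(n\log q)}.\]
\end{enumerate}
\end{thm}

\begin{rem}
If $K=\FF p$ and $X$ contains a transvection, then Theorem \ref{thm:K} applies with $L=p$. Hence, for fixed $\varepsilon>0$ and primes $n^\varepsilon\leq p\leq n$, the largest possible diameter has order exactly $n^3$. We do not determine the best power of $\log q$ in Theorem \ref{thm:q}. For even $q>2$ we only show that the best exponent of $n$ lies between $3$ and $4$.
\end{rem}

The proofs separate two scales. Transvections of length $O(n)$ suffice to generate an irreducible group, but further structure is only available to us at length about $n^2$. By walking around a spanning tree we find $n-1$ transvections whose whole product has length $O(n^2)$. A polynomial argument shows that the products of their powers move one vector to exponentially many places. Such a supply of vectors yields a subgroup $SL(b,K)$, with $b$ proportional to $n$, at length about $n^3$, and this yields $G$.

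We take the calculus of transvections and the spanning argument from \cite{Ha}. Section \ref{sec:reduction} follows the strategy of \cite{GHS,Eb}, which is to generate the field by traces and then to work in a subgroup of bounded rank. Other borrowed ideas are credited where they occur.

\section{Notation and basic tools}\label{sec:basic}
Throughout, $\dim V=n\geq3$ and $X$ generates $G=SL(V)$. We may assume that $1\in X=X^{-1}$. For an element or a subset $Y$ of $G$, let $\ell(Y)$ be the least $k$ such that $X^k$ contains $Y$. All implied constants are absolute, and logarithms are to base $2$.

For $v\in V$ and $\phi\in V^*$, let $v\otimes\phi$ be the map $x\mapsto\phi(x)v$. The transvections are the maps $1+v\otimes\phi$ with $v\neq0$, $\phi\neq0$ and $\phi(v)=0$, and they form one conjugacy class of $G$. We call $v$ a \emph{direction} and $\phi$ an \emph{axis} of the transvection. Both are determined up to a scalar. A subspace $S$ is invariant under $1+v\otimes\phi$ if and only if $v\in S$ or $\phi(S)=0$. With $g\phi=\phi\circ g^{-1}$ we have
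\[g(1+v\otimes\phi)g^{-1}=1+gv\otimes g\phi.\]
Passing to the action on $V^*$ interchanges directions and axes, so each statement below has a dual.

We use $[g,h]=ghg^{-1}h^{-1}$. If $\alpha,\beta\in\End(V)$ satisfy $\alpha^2=\beta^2=\beta\alpha=0$, then
\begin{equation}\label{eq:comm}
[1+\alpha,1+\beta]=1+\alpha\beta.
\end{equation}
In particular, for transvections $r_i=1+v_i\otimes\phi_i$ with $\phi_1(v_2)=0$ we have $[r_2,r_1]=1+\phi_2(v_1)\,v_2\otimes\phi_1$.

When a direct decomposition of $V$ is given, linear maps and functionals defined on one summand are extended by zero on the others. For a summand $U$, the group $SL(U)$ is embedded in $G$ so that it acts trivially on the other summands. If $V=U\oplus U'$, we write a transvection as
\begin{equation}\label{eq:parts}
r=1+(u+u')\otimes(\psi+\psi'),\qquad u\in U,\ u'\in U',\ \psi\in U^*,\ \psi'\in U'^*.
\end{equation}
If $\pi$ is the projection onto $U$, then $\Tr(\pi(r-1))=\psi(u)=-\psi'(u')$.

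For a transvection $t$, put $\mc_k(t)=\{gtg^{-1}\,|\,g\in X^k\}$. Every $r\in\mc_k(t)$ satisfies $\ell(r^\lambda)\leq\ell(t^\lambda)+2k$. Let $\mathfrak{sl}(V)$ be the space of endomorphisms of trace zero.

\begin{lem}\label{lem:span}
Let $t$ be a transvection.
\begin{enumerate}
\item[(a)] The directions of the elements of $\mc_n(t)$ span $V$, and their axes span $V^*$.
\item[(b)] The maps $r-1$ with $r\in\mc_{n^2}(t)$ span $\mathfrak{sl}(V)$. If $\alpha\in\End(V)$ is not a scalar, then $\Tr(\alpha(r-1))\neq0$ for one of them.
\item[(c)] If $|K|=p^f$ and $\alpha$ is not a scalar, then the values $\Tr(\alpha(r-1))$ with $r\in\mc_{fn^2}(t)$ generate the additive group of $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w$ be an element of a $d$-dimensional $G$-module over some field. The spans of the sets $X^kw$ increase strictly until they become $G$-invariant, so $X^dw$ and $Gw$ have the same span. Apply this to $V$, $V^*$ and $\mathfrak{sl}(V)$, regarding the last one as an $\FF p$-space for (c). The maps $r-1$, with $r$ running over all transvections, generate $\mathfrak{sl}(V)$ additively. If $\alpha$ is not a scalar, then $\beta\mapsto\Tr(\alpha\beta)$ maps $\mathfrak{sl}(V)$ onto $K$. All claims follow.
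\end{proof}

In \cite{Ha} an irreducible group is reached after $n^2$ conjugations. A linear number is enough.

\begin{lem}\label{lem:irred}
For every transvection $t$, the group $\langle\mc_{3n}(t)\rangle$ is irreducible on $V$.
\end{lem}
\begin{proof}
For $k\geq n$, let $H_k=\langle\mc_k(t)\rangle$, let $\mathcal M_k$ be the set of minimal $H_k$-submodules of $V$, and let $l_k$ be the composition length of the $H_k$-module $V$. By Lemma \ref{lem:span}(a), $H_k$ fixes no non-zero vector. So for each $W\in\mathcal M_k$, some $r\in\mc_k(t)$ acts non-trivially on $W$. The direction of $r$ lies in $W$, hence $r$ acts trivially on all other members of $\mathcal M_k$. Thus the members of $\mathcal M_k$ are pairwise non-isomorphic, and their sum is direct.

The numbers $|\mathcal M_k|$ and $l_k$ lie between $1$ and $n$, and they do not increase with $k$. So for some $n\leq k<3n$, neither changes from $k$ to $k+1$. From $l_k=l_{k+1}$ we get $\mathcal M_{k+1}\subseteq\mathcal M_k$, and therefore $\mathcal M_{k+1}=\mathcal M_k$.

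Let $W\in\mathcal M_k$ have least dimension and let $x\in X$. As $x^{-1}H_kx\leq H_{k+1}$, the subspace $xW$ is $H_k$-invariant, so it is again a member of $\mathcal M_k$ of least dimension. It follows that $\mathcal M_k$ contains the $G$-orbit of $W$, which consists of all subspaces of dimension $\dim W$. Their sum is direct only if $W=V$.
\end{proof}

\begin{lem}\label{lem:extend}\leavevmode
\begin{enumerate}
\item[(a)] Let $r_i=1+v_i\otimes\phi_i$ $(i=1,2)$ be transvections whose \emph{weight}
\[\Tr((r_1-1)(r_2-1))=\phi_1(v_2)\phi_2(v_1)\]
is non-zero. Then $V=U\oplus U'$ for $U=\langle v_1,v_2\rangle$ and $U'=\ker\phi_1\cap\ker\phi_2$. The groups $r_1^K$ and $r_2^K$ are the two unitriangular subgroups of $SL(U)$ in the basis $v_1,v_2$, and $\langle r_1,r_2\rangle$ is irreducible on $U$.
\item[(b)] Let $V=U\oplus U'$ with $\dim U\geq2$, and let $r$ be as in \eqref{eq:parts} with $\psi(u)\neq0$. Then $U_+=U\oplus\langle u'\rangle$ has the complement $U'\cap\ker\psi'$, and $SL(U_+)$ contains $r$ and $SL(U)$. If $H\leq SL(U)$ is irreducible on $U$, then $\langle H,r\rangle$ is irreducible on $U_+$.
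\end{enumerate}
\end{lem}
\begin{proof}
Only the last claim needs an argument. The non-zero proper $H$-submodules of $U_+$ are $U$ and $\langle u'\rangle$. Since $\psi(u)=-\psi'(u')\neq0$, neither is invariant under $r$.
\end{proof}

Gaussian elimination writes each element of $SL(m,K)$ as a product of $O(m^2)$ elementary matrices. We also need a standard block version.

\begin{lem}\label{lem:block}
Let $W=A\oplus C$ be a vector space of dimension $m$, with $1\leq b=\dim A\leq\dim C$. Every element of $SL(W)$ is a product of $O((m/b)^2)$ elements of the groups $1+\Hom(A,C)$ and $1+\Hom(C,A)$.
\end{lem}
\begin{proof}
Put $B_1=A$ and write $C=B_2\oplus\dots\oplus B_k$, where $\dim B_2=b$, $\dim B_i\leq b$ for all $i$, and $k=O(m/b)$. Take a basis adapted to these summands. Every element of $SL(m,K)$ is a product of four upper or lower unitriangular matrices \cite{VSS}. Each of these is a product of at most $k^2$ elements of the groups $1+\Hom(B_i,B_j)$ with $i\neq j$, and of one unipotent element of each $SL(B_i)$.

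A unipotent Jordan block is similar to
\[\Big(1+\sum_{j\text{ odd}}E_{j,j+1}\Big)\Big(1+\sum_{j\text{ even}}E_{j,j+1}\Big),\]
so each unipotent element is a product of two elements $1+\nu$ with $\nu^2=0$. It therefore suffices to express $1+\nu$ with boundedly many factors when $\nu\in\Hom(B_i,B_j)$ and $\nu^2=0$, where $i=j$ is allowed.

This is trivial if exactly one of $i,j$ equals $1$. Otherwise, put $l=1$ if $i,j\neq1$, and $l=2$ if $i=j=1$. Factor $\nu=\alpha\beta$ with $\beta\in\Hom(B_i,B_l)$ and $\alpha\in\Hom(B_l,B_j)$, in such a way that $\ker\beta=\ker\nu$ and $\im\alpha=\im\nu$. Then $\beta\alpha=0$, and \eqref{eq:comm} applies.
\end{proof}

\section{The reduction of Theorem \ref{thm:q}(b) to Theorem \ref{thm:K}}\label{sec:reduction}
In this section $K=\FF q$ with $q=p^f$. We use two known results. The first is due to \cite{BGT,PS}; see \cite[Section 2]{Eb} for the passage from $PSL$ to $SL$.

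\begin{thm}\label{thm:bounded}
There is a constant $c_0$ such that every connected Cayley graph of $SL(m,q)$ with $3\leq m\leq5$ has diameter $O((\log q)^{c_0})$.
\end{thm}

The second is the five-dimensional case of the classification of irreducible groups generated by transvections. This is due to Kantor \cite{Ka}, building on work of Wagner \cite{Wa} and others. The full list is stated in \cite[Theorem 1.4]{Eb}.

\begin{thm}\label{thm:Kantor}
Let $H\leq SL(5,q)$ be irreducible and generated by transvections, and suppose that the traces of its elements generate the field $\FF q$. Then $H=SL(5,q)$, or $q$ is a square and $H$ is conjugate to $SU(5,\sqrt q)$, or $q$ is even and $H$ is monomial in a suitable basis.
\end{thm}

\begin{thm}\label{thm:group}
If $t\in X$ is a transvection, then $\ell(t^K)=O(n^2(\log q)^{c_0+1})$.
\end{thm}
\begin{proof}
The claim is trivial for $q=2$, and it follows from Theorem \ref{thm:bounded} for $n\leq5$. Assume that $q>2$ and $n>5$, and put $Z=\mc_{fn^2}(t)$.

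The proper subfields of $K$ lie in a proper additive subgroup. Indeed, let $\sigma$ be the Frobenius map and let $P(x)=(x^f-1)/\Phi_f(x)$, where $\Phi_f$ is the $f$th cyclotomic polynomial. Then $P(\sigma)$ annihilates every proper subfield, and its kernel has at most $p^{\deg P}<q$ elements. So by Lemma \ref{lem:span}(c), there is an $r_2\in Z$ such that the weight $\omega$ of $r_1=t$ and $r_2$ is non-zero and generates the field $K$. Let $V=U_2\oplus U_2'$ be the decomposition given by Lemma \ref{lem:extend}(a).

For $k=2,3,4$, given $V=U_k\oplus U_k'$ with projection $\pi_k$ onto $U_k$, use Lemma \ref{lem:span}(c) to choose $r_{k+1}\in Z$ with $\Tr(\pi_k(r_{k+1}-1))\neq0$. If $k=2$ and $q$ is even, choose it so that this trace lies outside $\FF2$. Let $V=U_{k+1}\oplus U'_{k+1}$ be given by Lemma \ref{lem:extend}(b). We obtain an irreducible subgroup $H=\langle r_1,\dots,r_5\rangle$ of $SL(U_5)$. The trace of $r_1r_2$ on $U_5$ is $5+\omega$, so Theorem \ref{thm:Kantor} applies.

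The transvections preserving a hermitian form have the shape $x\mapsto x+\lambda(x,v)v$ with $\bar\lambda=-\lambda$. The weight of two of them lies in $\FF{\sqrt q}$, so $H$ is not unitary.

Suppose that $q$ is even and $H$ is monomial in a basis $e_1,\dots,e_5$ of $U_5$. A monomial transvection has the form $1+(e_i+\lambda e_j)\otimes(e_i^*+\lambda^{-1}e_j^*)$ with $i\neq j$. Two of these with different pairs $\{i,j\}$ have weight $0$ or $1$. So $r_1$ and $r_2$ have the same pair, and $\pi_2$ restricts on $U_5$ to the projection onto these two coordinates. The diagonal entries of $r_3-1$ lie in $\FF2$, hence so does $\Tr(\pi_2(r_3-1))$. This contradicts the choice of $r_3$.

Thus $H=SL(U_5)$, which contains $t^K$. Since $\ell(Z)=O(n^2\log q)$, Theorem \ref{thm:bounded} completes the proof.
\end{proof}

\begin{cor}
Theorem \ref{thm:K} implies Theorem \ref{thm:q}(b), as well as the case $q=2$ of Theorem \ref{thm:q}(a).
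\end{cor}
\begin{proof}
Take $L=O(n^2(\log q)^{c_0+1})$ in general, and $L=1$ for $q=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:K}}\label{sec:K}
Let $K$ be arbitrary. Fix a transvection $t$ and a number
\[M\geq\ell(t^K)+2n^2.\]
A vector is called \emph{$s$-short} if it is a linear combination of at most $s$ directions of transvections of length at most $M$. We define $s$-short functionals in the same way, using axes. By Lemma \ref{lem:span}(a), both $V$ and $V^*$ have bases consisting of $1$-short elements.

We first show that a sufficient supply of short vectors bounds the diameter (Theorem \ref{thm:amplify}). Afterwards we construct such vectors.

\begin{lem}\label{lem:extract}
Let $V=U\oplus U'$ with $\dim U\geq2$, and let $r$ be as in \eqref{eq:parts}. Suppose that $\psi(u)\neq0$, or that $u\neq0$ and $\dim U\geq3$. Then
\[\ell(1+U\otimes\psi')\leq2\ell(r)+5\ell(SL(U)).\]
\end{lem}
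\begin{proof}
In both cases there is an $a\in U\setminus\langle u\rangle$ with $\psi(a)=0$. Choose $\alpha\in U^*$ with $\alpha(a)=0$ and $\alpha(u)=1$. Then $h=1+a\otimes\alpha\in SL(U)$ fixes the axis of $r$ and adds $a$ to its direction. Hence
\[[h,r]\,(1-a\otimes\psi)=(1+a\otimes(\psi+\psi'))(1-a\otimes\psi)=1+a\otimes\psi'.\]
Conjugating by $SL(U)$ replaces $a$ by any non-zero vector of $U$.
\end{proof}

\begin{lem}\label{lem:SL3}
There is a decomposition $V=U\oplus U'$ with $\dim U=3$ and $\ell(SL(U))=O(M)$.
\end{lem}
\begin{proof}
Every $r\in\mc_{n^2}(t)$ satisfies $\ell(r^K)\leq M$. So Lemmas \ref{lem:span}(b) and \ref{lem:extend}(a) give $V=U_2\oplus U_2'$ with $\dim U_2=2$ and $\ell(SL(U_2))=O(M)$. By Lemma \ref{lem:span}(b), some $r\in\mc_{n^2}(t)$ has $\psi(u)\neq0$ with respect to this decomposition. By Lemma \ref{lem:extract} and its dual, the groups $1+U_2\otimes\psi'$ and $1+u'\otimes U_2^*$ have length $O(M)$. Together with $SL(U_2)$, they contain all elementary matrices of $SL(U)$, where $U=U_2\oplus\langle u'\rangle$ is as in Lemma \ref{lem:extend}(b).
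\end{proof}

The next lemma plays the role of the steps in \cite[Section 4]{Ha} which add directions and then pair a direction with an axis. Its cost is linear in the number of summands.

\begin{lem}\label{lem:mix}
If $v\in V$ and $\phi\in V^*$ are $s$-short and $\phi(v)=0$, then $\ell(1+v\otimes\phi)=O(sM)$.
\end{lem}
\begin{proof}
Use the decomposition of Lemma \ref{lem:SL3}. For $w\in U'$ and $\chi\in U'^*$, put
\[\|w\|=\ell(1+w\otimes U^*),\qquad\|\chi\|=\ell(1+U\otimes\chi).\]
Both functions are subadditive and invariant under multiplication by non-zero scalars.

Let $r$ be as in \eqref{eq:parts} with $\ell(r)\leq M$. We claim that $\|\psi'\|=O(M)$. If $u\neq0$, this is Lemma \ref{lem:extract}. Suppose that $u=0$, so that $u'\neq0$. By Lemma \ref{lem:span}(b), there is an $r_1\in\mc_{n^2}(t)$ such that $(r_1-1)u'$ has a non-zero component in $U$. With the obvious notation, this means that $u_1\neq0$ and $\psi_1'(u')\neq0$. In particular, $\|\psi_1'\|=O(M)$. Choose $0\neq a\in U$ with $\psi(a)=0$. Conjugating $r$ by $1+a\otimes\psi_1'$ preserves its axis and changes its direction to $\psi_1'(u')a+u'$. Lemma \ref{lem:extract} applies to this conjugate and proves the claim. Dually, $\|u'\|=O(M)$.

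Now write $v=u+u'$ and $\phi=\psi+\psi'$ for the given $v$ and $\phi$. By subadditivity, $\|u'\|$ and $\|\psi'\|$ are $O(sM)$. If $u\neq0$, choose $\alpha\in U^*$ with $\alpha(u)=1$. Conjugation by $1-u'\otimes\alpha$ takes $1+v\otimes\phi$ to
\[1+u\otimes(\psi_0+\psi')=(1+u\otimes\psi_0)(1+u\otimes\psi'),\]
where $\psi_0\in U^*$ and $\psi_0(u)=0$. This element has length $O(sM)$. If $u=0$, then $\psi'(u')=0$. For $a\in U$ and $\alpha\in U^*$ with $\alpha(a)=1$, we then have
\[1+v\otimes\phi=(1+u'\otimes\psi)\,[1+u'\otimes\alpha,\,1+a\otimes\psi'].\qedhere\]
\end{proof}

\begin{thm}\label{thm:amplify}
Let $d\geq1$ and let $\chi_1,\dots,\chi_d\in V^*$ be $1$-short. Suppose that every element of $K^d$ equals $(\chi_1(w),\dots,\chi_d(w))$ for some $s$-short vector $w$. Then $\ell(G)=O(sMn^3/d^2)$.
\end{thm}
\begin{proof}
All vectors and functionals are $n$-short, so Lemma \ref{lem:mix} and Gaussian elimination give $\ell(G)=O(n^3M)$. We may therefore assume that $b=\lfloor d/3\rfloor\geq2$.

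Choose $s$-short vectors $w_1,\dots,w_{3b}$ with $\chi_i(w_j)=\delta_{ij}$. Split $\{1,\dots,3b\}$ into consecutive intervals $J_1,J_2,J_3$ of size $b$. Put $A_i=\langle w_j\,|\,j\in J_i\rangle$ and $D=\bigcap_{j\leq3b}\ker\chi_j$, so that $V=A_1\oplus A_2\oplus A_3\oplus D$. Finally, put $A=A_1$ and $C=A_2\oplus A_3\oplus D$.

\emph{Step 1: $\ell(SL(A))=O(bsM)$.} Let $\gamma\in\Hom(A_1,A_2)$. For each $j\in J_1$, the hypothesis gives an $s$-short vector $v_j\in\gamma(w_j)+D$. Put
\[\beta=\sum_{j\in J_1}v_j\otimes\chi_j,\qquad\alpha=\sum_{j\in J_2}w_{j+b}\otimes\chi_j.\]
Within either sum, the product of any two terms is zero. So $1+\alpha$ and $1+\beta$ have length $O(bsM)$ by Lemma \ref{lem:mix}. Also $\beta\alpha=0$, so $[1+\alpha,1+\beta]=1+\alpha\beta=1+\alpha\gamma$. As $\alpha$ maps $A_2$ isomorphically onto $A_3$, the group $1+\Hom(A_1,A_3)$ has length $O(bsM)$. By symmetry, so does $1+\Hom(A_3,A_1)$. Now apply Lemma \ref{lem:block} to $A_1\oplus A_3$.

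\emph{Step 2: $\ell(1+\Hom(C,A))=O(nsM)$.} Let $\xi_1,\dots,\xi_k$ be $1$-short functionals, where $k\leq b/2$. Choose $0\neq a_i\in\langle w_{2i-1},w_{2i}\rangle$ with $\xi_i(a_i)=0$, and put
\[g=\prod_{i=1}^k(1+a_i\otimes\xi_i).\]
By Lemma \ref{lem:mix}, $\ell(g)=O(bsM)$. We have $\im(g-1)\leq A$. Since the $a_i$ are linearly independent, $\ker(g-1)=\bigcap_i\ker\xi_i$. Let $h\in SL(A)$ agree with $g$ on $A$. Then $h^{-1}g=1+\tau$, where $\tau\in\Hom(C,A)$ has kernel $C_0=C\cap\bigcap_i\ker\xi_i$ on $C$. Conjugating by $SL(A)$ and using Step 1, we get $\ell(1\pm h'\tau)=O(bsM)$ for every $h'\in SL(A)$.

Every element of $\End(A)$ is a sum of eight elements of $\pm SL(A)$. Indeed, a strictly triangular matrix $\nu$ equals $(1+\nu)-1$, so four terms suffice for a matrix with zero diagonal. A diagonal matrix is the product of a signed cyclic permutation matrix of determinant $1$ and a matrix with zero diagonal.

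Hence $1+\End(A)\tau$ has length $O(bsM)$. The set $\End(A)\tau$ consists of all maps $C\to A$ which vanish on $C_0$. Splitting a $1$-short basis of $V^*$ into $O(n/b)$ parts of size at most $b/2$, we see that $\Hom(C,A)$ is a sum of $O(n/b)$ such sets. This proves Step 2.

\emph{Step 3.} The dual of Step 2, with the basis $\chi_1,\dots,\chi_b$ of $A^*$ in place of $w_1,\dots,w_b$, gives $\ell(1+\Hom(A,C))=O(nsM)$. By Lemma \ref{lem:block}, $\ell(G)=O((n/b)^2nsM)$.
\end{proof}

We turn to the construction of short vectors. Let $x_0$ be a direction of $t$. Given transvections $y_j=1+v_j\otimes\phi_j$ for $1\leq j\leq m$, put $S_j=\langle x_0,v_1,\dots,v_j\rangle$. We call the sequence $y_1,\dots,y_m$ \emph{admissible} if
\[v_j\notin S_{j-1}\quad\text{and}\quad\phi_j(S_{j-1})\neq0\qquad(1\leq j\leq m).\]
This says that $y_j$ does not preserve $S_{j-1}$. Hence, if a set $Y$ of transvections generates an irreducible group, then any admissible sequence can be extended by elements of $Y$ to one with $n-1$ terms.

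An admissible sequence defines a tree on $\{0,\dots,m\}$ with root $0$, as follows. Suppose that a basis $x_0,\dots,x_{j-1}$ of $S_{j-1}$ has been constructed. The \emph{parent} $j^-$ of $j$ is the least $i<j$ with $\phi_j(x_i)\neq0$, and we put $x_j=y_jx_{j^-}$. Then $x_0,\dots,x_j$ is a basis of $S_j$.

\begin{lem}\label{lem:tour}
Let $y_1,\dots,y_m$ be admissible and let $\{0,1,-1\}\subseteq\Lambda\subseteq K$. Suppose that $\ell(y_j^\lambda)\leq N$ for all $j$ and all $\lambda\in\Lambda$. Then there are transvections $z_j=1+w_j\otimes\psi_j$ $(1\leq j\leq m)$ with the following properties.
\begin{enumerate}
\item The vectors $x_0,w_1,\dots,w_m$ are linearly independent, and $\psi_j(x_0)\neq0$ for all $j$.
\item $\ell(z_m^{\lambda_m}\cdots z_1^{\lambda_1})\leq3mN$ for all $\lambda_1,\dots,\lambda_m\in\Lambda$.
\item If there are only $e$ distinct functionals among the $\phi_j$, then $\{1,\dots,m\}$ splits into $e$ intervals on each of which $\psi_j$ is constant.
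\end{enumerate}
\end{lem}
\begin{proof}
Put $h_0=1$ and $h_j=y_jh_{j^-}$, so that $h_jx_0=x_j$. Define
\[z_j=h_{j^-}^{-1}y_jh_{j^-},\qquad w_j=h_{j^-}^{-1}v_j,\qquad\psi_j=\phi_j\circ h_{j^-}.\]
Then $w_j\in v_j+S_{j-1}$ and $\psi_j(x_0)=\phi_j(x_{j^-})\neq0$. This gives (1), which is unaffected by reordering the $z_j$.

Take a closed walk from the root which crosses each edge of the tree twice. Reorder the $z_j$ according to the time at which the walk first visits $j^-$. If $\phi_i=\phi_j$, then $i^-=j^-$ and $\psi_i=\psi_j$, so we can break ties in such a way that (3) holds.

For vertices $i$ and $j$, the element $h_jh_i^{-1}$ is the product of the elements $y_k^{\pm1}$ corresponding to the edges $\{k,k^-\}$ of any walk from $i$ to $j$. So in the product in (2), all the conjugating elements together are expressed by $2m$ factors $y_k^{\pm1}$. There are $m$ further factors $y_k^\lambda$ with $\lambda\in\Lambda$.
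\end{proof}

In the situation of this lemma, define linear forms in $x=\mu_0x_0+\sum_{j=1}^m\mu_jw_j$ by
\[F_j(x)=\psi_j\Big(\mu_0x_0+\sum_{1\leq i<j}\mu_iw_i\Big)\qquad(1\leq j\leq m).\]
Note that $F_j(x_0)\neq0$. If $\mu_j=\lambda_jF_j(x)$ for all $j\geq1$, then $x=z_m^{\lambda_m}\cdots z_1^{\lambda_1}(\mu_0x_0)$. Since $gx_0$ is a direction of $gtg^{-1}$, we obtain the following whenever $M\geq\ell(t)+6nN$:
\begin{equation}\label{eq:short}
\text{if $\mu_j\in\Lambda F_j(x)$ for all $1\leq j\leq m$, then $x$ is $1$-short.}
\end{equation}

The proof of the next lemma is the usual leading coefficient argument for non-zeros of polynomials, as in \cite{AF}.

\begin{lem}\label{lem:poly}
Let $|K|\geq3$, and let $P$ be a polynomial of degree at most $n$ which does not vanish on all of $K^n$. Then there is a $J\subseteq\{1,\dots,n\}$ with $|J|\geq n/2$ such that the set $\{x-x'\,|\,P(x)P(x')\neq0\}$ projects onto $K^J$.
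\end{lem}
\begin{proof}
If $K$ is finite, reduce $P$ so that it has degree less than $|K|$ in each variable. This does not change its values or increase its degree. Put $P_n=P$. For $j=n,\dots,1$, let $e_j$ be the degree of $P_j$ in the $j$th variable, and let $P_{j-1}$ be the corresponding leading coefficient. Then $P_0$ is a non-zero constant and $\sum e_j\leq n$. So $J=\{j\,|\,e_j\leq1\}$ has at least $n/2$ elements.

Choose the coordinates of $x$ and $x'$ one at a time, keeping $P_j$ non-zero at both. At step $j$, at most $e_j<|K|$ values are forbidden for each of the two points. If $j\in J$ and the difference of the $j$th coordinates is prescribed, then at most two values are forbidden for the coordinate of $x$. As $|K|\geq3$, a choice remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K} for $|K|\geq3$]
Let $\ell(t^K)\leq L$. By Lemma \ref{lem:irred}, $\mc_{3n}(t)$ contains an admissible sequence with $n-1$ terms. Apply Lemma \ref{lem:tour} with $\Lambda=K$ and $N=L+6n$, and put $M=L+6nN$.

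The polynomial $P=F_1\cdots F_{n-1}$ on $V$ is non-zero at $x_0$. By \eqref{eq:short}, every $x$ with $P(x)\neq0$ is $1$-short. Apply Lemma \ref{lem:poly}, using a $1$-short basis of $V^*$ as coordinates. It shows that the hypothesis of Theorem \ref{thm:amplify} holds with $d\geq n/2$ and $s=2$. Hence $\ell(G)=O(nM)=O(n^3+n^2L)$.
\end{proof}

Over $\FF2$, an admissible sequence may generate a symmetric group with a small orbit, so it must be chosen with more care. In this case the direction $v_y$ and the axis $\phi_y$ of a transvection $y$ are unique. We start from what is called a one-way edge in \cite{Ha}.

\begin{lem}\label{lem:F2set}
Let $K=\FF2$ and $\ell(t)\leq L$. There is a set $Y$ of transvections which generates an irreducible group and has the following property. For each $y=1+v\otimes\phi\in Y$ there are transvections $a=1+v\otimes\phi'$ and $b=1+v'\otimes\phi$ with $\phi'(v')=1$, such that $y,a,b$ have length $O(n+L)$.
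\end{lem}
\begin{proof}
Suppose that $\phi_y(v_z)=\phi_z(v_y)$ for all $y,z\in\mc_{n+1}(t)$. As the $v_z$ span $V$, each linear relation among the $v_y$ also holds among the $\phi_y$. So $v_y\mapsto\phi_y$ extends to a linear map $\theta:V\to V^*$. For $x\in X$ and $y\in\mc_n(t)$ we have $\theta(xv_y)=x\theta(v_y)$, hence $\theta$ commutes with $G$. Thus $\theta(v)=\phi$ for every transvection $1+v\otimes\phi$. This is impossible, since for $n\geq3$ the direction of a transvection does not determine its axis.

So there are $a,b\in\mc_{n+1}(t)$ with $\phi_a(v_b)=1$ and $\phi_b(v_a)=0$. The transvection $t'=[a,b]=1+v_a\otimes\phi_b$ has the required property, and so do all elements of $Y=\mc_{3n}(t')$. By Lemma \ref{lem:irred}, $\langle Y\rangle$ is irreducible.
\end{proof}

\begin{lem}\label{lem:F2space}
Let $K=\FF2$ and $\ell(t)\leq L$. For a suitable $M=O(n(n+L))$, there is a subspace $W\leq V$ with $\dim W\geq n/12$ such that all vectors of $x_0+W$ are $1$-short.
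\end{lem}
\begin{proof}
Let $Y$ be as in Lemma \ref{lem:F2set}. An \emph{exit} from a subspace $S$ is a pair $y=1+v\otimes\phi$, $y'=1+w\otimes\eta$ of elements of $Y$ such that $\phi(S)\neq0$, $\eta(v)=1$, and $v,w$ are linearly independent modulo $S$.

We build an admissible sequence, starting from the empty one. Let $S$ be the span of $x_0$ and the directions chosen so far. As long as $S$ has an exit $(y,y')$, we extend the sequence as follows.

If $\phi(w)=0$, append $y$ and $[y',y]=1+w\otimes\phi$.

If $\phi(w)=1$, take $a=1+v\otimes\phi'$ and $b=1+v'\otimes\phi$ from Lemma \ref{lem:F2set}. Replacing $a$ by $ay$ adds $\phi$ to $\phi'$ and preserves the equation $\phi'(v')=1$. So we may assume that $\phi'(w)=0$, and then $[y',a]=1+w\otimes\phi'$. If $\phi'(S)\neq0$, append $a$ and $[y',a]$. Otherwise $\phi'$ vanishes on $S+\langle v,w\rangle$ but not at $v'$, so $v',v,w$ are independent modulo $S$. In this case append $b$, $a$ and $[y',a]$, in this order.

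In each case the sequence remains admissible, and we have added two or three terms, two of which have the same axis. So we end with an admissible sequence $y_1,\dots,y_m$ which has at most $2m/3$ distinct axes and for which $S_m$ has no exit. Each term is a bounded word in transvections supplied by Lemma \ref{lem:F2set}. Hence the $y_j$ and the elements of $Y$ have length at most some $N=O(n+L)$, and we may take $N\geq n$. Put $M=L+6nN$.

\emph{Case 1: $m\geq n/4$.} Apply Lemma \ref{lem:tour}, and let $W$ be the common kernel of $F_1,\dots,F_m$ on $\langle w_1,\dots,w_m\rangle$. On each interval in part (3) of that lemma the forms $F_j$ coincide, because $\psi_j(w_i)=\psi_i(w_i)=0$ for $i,j$ in the same interval. So $\dim W\geq m/3\geq n/12$. All $F_j$ equal $1$ on $x_0+W$, and \eqref{eq:short} applies.

\emph{Case 2: $m\leq(n-1)/4$.} Extend the sequence by elements of $Y$ to an admissible sequence $y_1,\dots,y_{n-1}$. We claim that for every $j>m$,
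\[\phi_j(S_m)\neq0\qquad\text{and}\qquad\phi_k(v_j)=0\ \text{ for all }k>m.\]
By induction on $j$, we have $\phi_j(v_i)=0$ for $m<i<j$. So $\phi_j(S_{j-1})\neq0$ implies $\phi_j(S_m)\neq0$. If $\phi_k(v_j)=1$ for some $k>m$, then $(y_j,y_k)$ is an exit from $S_m$, which is impossible. This proves the claim. In particular, $j^-\leq m$ for all $j$.

Let $\mu_{m+1},\dots,\mu_{n-1}\in\FF2$. Fix a closed walk from the root of the subtree on $\{0,\dots,m\}$ which crosses each edge twice. Starting from $x_0$, apply the involution $y_i$ whenever the walk crosses the edge $\{i,i^-\}$. For each $j>m$, apply $y_j^{\mu_j}$ at the first visit to $j^-$.

At any moment, let $\sigma$ be the sum of the vectors $\mu_jv_j$ over those $j>m$ which have already been treated. At each of the $2m$ crossings impose the condition $\phi_i(\sigma)=0$, where $\{i,i^-\}$ is the edge crossed. These are $2m$ homogeneous linear conditions on the $\mu_j$. If they hold, then the current vector is $x_i+\sigma$ whenever the walk is at $i$. Indeed, $y_i$ interchanges $x_i$ and $x_{i^-}$ and fixes $\sigma$. Moreover, for $j>m$ the claim gives $\phi_j(x_{j^-}+\sigma)=1$, so $y_j^{\mu_j}$ adds $\mu_jv_j$.

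Thus a word of length at most $3nN$ takes $x_0$ to $x_0+\sum_{j>m}\mu_jv_j$, which is therefore $1$-short. The sums $\sum_{j>m}\mu_jv_j$ satisfying our conditions form a subspace $W$ of dimension at least $n-1-3m\geq(n-1)/4\geq n/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K} for $K=\FF2$]
Take $M$ and $W$ from Lemma \ref{lem:F2space}. All vectors of $W$ are $2$-short. A $1$-short basis of $V^*$ contains $d=\dim W\geq n/12$ functionals whose restrictions form a basis of $W^*$. Theorem \ref{thm:amplify} gives $\ell(G)=O(nM)=O(n^3+n^2L)$.
\end{proof}

\section{Proof of Theorem \ref{thm:q}(a)}\label{sec:odd}
It remains to treat $K=\FF q$ with $q$ odd. Using the transvection group of Theorem \ref{thm:group} at each step of the walk would cost an extra factor $n$. We therefore apply Lemma \ref{lem:tour} with $\Lambda=\{0,1,-1\}$ only. To count the resulting vectors, we adapt the Alon--F\"uredi bound \cite{AF} to the situation where the values allowed for a coordinate depend on the earlier coordinates.

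\begin{lem}\label{lem:count}
For $1\leq j\leq m$, let $F_j$ be a polynomial of degree at most $1$ in $\mu_1,\dots,\mu_{j-1}$ with non-zero constant term. Let $\Omega_j\subseteq K^j$ be the set of points $\mu$ such that
\[F_i(\mu)\neq0\quad\text{and}\quad\mu_i\in\{0,F_i(\mu),-F_i(\mu)\}\qquad\text{for all }i\leq j.\]
Then $|\Omega_m|\geq3^{m/2}$.
\end{lem}
\begin{proof}
We prove the following by induction on $j$. If a polynomial $P$ of degree at most $D$ does not vanish on all of $\Omega_j$, then it is non-zero on at least $3^{(j-D)/2}$ points of $\Omega_j$. Since $0\in\Omega_m$, the lemma follows by taking $P=1$.

The case $j=0$ is trivial, as $\Omega_0$ is a single point. Let $j\geq1$. On $\Omega_j$ we have $\mu_j^3=F_j^2\mu_j$, and reduction by this relation does not increase degrees. So on $\Omega_j$,
\[P=Q_0+Q_1\mu_j+Q_2\mu_j^2,\]
where $Q_e$ is a polynomial in $\mu_1,\dots,\mu_{j-1}$ of degree at most $D-e$. Let $e$ be the largest index such that $F_jQ_e$ does not vanish on all of $\Omega_{j-1}$. There is such an index by the assumption on $P$.

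By induction, $F_jQ_e$ is non-zero on at least $3^{(j-D+e-2)/2}$ points of $\Omega_{j-1}$. Each of these points has three distinct extensions in $\Omega_j$, because $q$ is odd. On these extensions $P$ is a polynomial of degree exactly $e$ in $\mu_j$, so it is non-zero on at least $3-e$ of them. Finally, $(3-e)3^{(e-2)/2}\geq1$ for $e=0,1,2$.
\end{proof}

The next statement is a form of Natarajan's lemma \cite{Na}. We include a proof, modelled on Pajor's proof \cite{Pa} of the Sauer--Shelah lemma. A \emph{box} of dimension $|J|$ is a set $\prod_{j\in J}\{a_j,b_j\}\subseteq K^J$, where $J\subseteq\{1,\dots,n\}$ and $a_j\neq b_j$ for all $j\in J$. A set $R\subseteq K^n$ \emph{covers} this box if the projection of $R$ to $K^J$ contains it.

\begin{lem}\label{lem:box}
There is an absolute constant $c_2>0$ such that every $R\subseteq K^n$ with $|R|\geq3^{n/3}$ covers a box of dimension at least $c_2n/\log q$.
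\end{lem}
\begin{proof}
We first show by induction on $n$ that every $R\subseteq K^n$ covers at least $|R|$ boxes. This is trivial for $n=0$. Split $R$ according to its last coordinate into sets $R_a\subseteq K^{n-1}$. A box covered by exactly $k\geq1$ of the sets $R_a$ gives $1+\binom k2\geq k$ boxes covered by $R$: the box itself, and its products with pairs of the relevant values $a$. Summing over the boxes completes the induction.

If $d$ is the largest dimension of a box covered by $R$, it follows that
\[3^{n/3}\leq\sum_{i\leq d}\binom niq^{2i}\leq(4q^2)^d\sum_{i=0}^n\binom ni4^{-i}=(4q^2)^d(5/4)^n.\]
As $3^{1/3}>5/4$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}(a) for odd $q$]
Let $t\in X$ be a transvection. Put $N=6n+1$ and $M=\ell(t^K)+6nN$. By Theorem \ref{thm:group}, $M=O(n^2(\log q)^{c_0+1})$. Choose an admissible sequence with $n-1$ terms in $\mc_{3n}(t)$, and apply Lemma \ref{lem:tour} with $\Lambda=\{0,1,-1\}$. By \eqref{eq:short} with $\mu_0=1$ and Lemma \ref{lem:count}, the set $R$ of $1$-short vectors has at least $3^{(n-1)/2}\geq3^{n/3}$ elements.

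Use a $1$-short basis $\chi_1,\dots,\chi_n$ of $V^*$ as coordinates. By Lemma \ref{lem:box}, $R$ covers a box $\prod_{j\in J}\{a_j,b_j\}$ with $d=|J|\geq c_2n/\log q$.

Binary expansion of the coefficients in an $\FF p$-basis of $K$ gives $\beta_1,\dots,\beta_k\in K$, with $k\leq2\log q$, whose subset sums exhaust $K$. Given $(\gamma_j)\in K^J$, write
\[\frac{\gamma_j}{b_j-a_j}=\sum_{i=1}^k\varepsilon_{ij}\beta_i,\qquad\varepsilon_{ij}\in\{0,1\}.\]
Choose $u_0,\dots,u_k\in R$ with $\chi_j(u_0)=a_j$ and $\chi_j(u_i)=a_j+\varepsilon_{ij}(b_j-a_j)$ for all $j\in J$ and $1\leq i\leq k$. The vector $w=\sum_{i=1}^k\beta_i(u_i-u_0)$ is $(k+1)$-short, and $\chi_j(w)=\gamma_j$ for all $j\in J$. So Theorem \ref{thm:amplify} applies with $s=k+1$, and
\[\ell(G)=O(nM(\log q)^3)=O(n^3(\log q)^{c_0+4}).\qedhere\]
\end{proof}

\section{Generating sets with cubic diameter}\label{sec:lower}
In the following example, the transvection acts on the first two coordinates. The coordinates travel in pairs, and the pairs can be changed only at the opposite end. Each new row operation therefore costs about $n$ steps.

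Let $n\geq8$ and $k=\lfloor n/2\rfloor$. Let $e_1,\dots,e_n$ be the standard basis of $K^n$ and let $t=1+E_{12}$. Let $X$ consist of the following matrices.
\begin{enumerate}
\item[(i)] All elements of $t^K$ if $K$ is infinite, and $t^{\pm1}$ if $K$ is finite.
\item[(ii)] The permutation matrices $\sigma_j$ of $(2j-1,\,2j+1)(2j,\,2j+2)$ for $1\leq j<k$.
\item[(iii)] The matrices of the even permutations of $\{2k-3,\dots,n\}$. If $K$ is finite, we also include $\delta^{\pm1}$, where $\delta=\operatorname{diag}(1,\dots,1,\zeta,\zeta^{-1})$ and $\zeta$ generates $K^\times$.
\end{enumerate}
The group $\langle X\rangle$ contains all $3$-cycles $(j,j+1,j+2)$, and hence all even permutation matrices. It also contains $1+KE_{1n}$; for finite $K$, conjugate $1+E_{1n}$ by powers of $\delta$. So it contains all elementary matrices, and $\langle X\rangle=G$.

\begin{lem}\label{lem:normal}
Every element of $X^L$ is a product of at most $k+2L/(k-3)$ elementary matrices $1+\lambda E_{ij}$, followed by a product of at most $L$ generators of types (ii) and (iii). If $K$ is finite, each $\lambda$ has the form $a\zeta^b$ with integers $|a|\leq L$ and $|b|\leq2L$.
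\end{lem}
\begin{proof}
Consider a word $x_1\cdots x_L$ over $X$. Let $g_i$ be the product of the letters of types (ii) and (iii) among $x_1,\dots,x_i$, so $g_i$ is a monomial matrix. The word equals the ordered product of the elementary matrices $g_ix_ig_i^{-1}$, over the letters $x_i$ of type (i), followed by $g_L$. We call these elementary matrices the \emph{factors}.

Put $k$ pebbles on the places $1,\dots,k$ and read the word from the left. The letter $\sigma_j$ swaps the pebbles at places $j$ and $j+1$, and the other letters move no pebble. At time $i$, give the pebble at place $j$ the label $(g_ie_{2j-1},g_ie_{2j})$. Letters of types (i) and (ii) do not change the label of any pebble. Letters of type (iii) change only the labels at places $k-1$ and $k$.

A \emph{trip} of a pebble is a maximal time interval during which it stays in the places $1,\dots,k-2$. Its label is constant during a trip. Assign the factor at time $i$ to the current trip of the pebble at place $1$. A trip which reaches place $1$ either starts at time $0$ or contains at least $k-3$ moves of its pebble. Each letter moves at most two pebbles, so at most $k+2L/(k-3)$ trips receive a factor.

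If the label of a trip is $(\alpha e_i,\beta e_j)$, then a letter $t^\lambda$ contributes to it the factor $1+\lambda\alpha\beta^{-1}E_{ij}$. Any factor which occurs during this trip but is not assigned to it belongs to another pebble. It involves two indices outside $\{i,j\}$, so it commutes with $1+KE_{ij}$.

Now sort the factors by the time of the first factor of their trip. Suppose that a factor $f$ originally precedes a factor $f'$ of another trip, and that the sorting reverses their order. Then the trip of $f'$ has a factor earlier than $f$. So $f$ occurs during that trip and commutes with $f'$. Hence the sorting does not change the product.

After sorting, the factors of each trip are adjacent and merge into one elementary matrix. For finite $K$, the non-zero entries of each $g_i$ have the form $\zeta^b$ with $|b|\leq L$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
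Suppose that $X^L=G$, and put $m=\lfloor k+2L/(k-3)\rfloor$.

(a) By Lemma \ref{lem:normal}, $G$ is covered by the images of finitely many polynomial maps $K^m\to G$. As $K$ is infinite, $G$ is Zariski dense in the algebraic group $SL_n$, which has dimension $n^2-1$. So $m\geq n^2-1$, and
\[L\geq\tfrac12(k-3)(n^2-1-k)\geq c_1n^3.\]

(b) We may assume that $L\leq n^3\log q$. By Lemma \ref{lem:normal},
\[|G|\leq\big(n^2(2L+1)(4L+1)\big)^m\big(n(2L+1)\big)^n.\]
Taking logarithms, we get
\[\frac{n^2\log q}{\log(n\log q)}=O\Big(n+\frac Ln\Big).\]
If $n\log q$ exceeds a suitable absolute constant, then the term $O(n)$ is at most half of the left-hand side, and the required bound follows. The finitely many other pairs $(n,q)$ are covered by decreasing $c_1$.
\end{proof}

\begin{rem}
The centre of $SL(n,q)$ has order at most $n$, so the same count applies to the image of $X$ in $PSL(n,q)$. Hence, for each fixed $q$, Conjecture \ref{conj:Babai} cannot hold for the groups $PSL(n,q)$ with an exponent $c<3/2$, even for generating sets containing the image of a transvection.
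\end{rem}

\begin{thebibliography}{99}
\bibitem{AF} N. Alon and Z. F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.
\bibitem{BS} L. Babai and \'A. Seress, \emph{On the diameter of permutation groups}, European J. Combin. \textbf{13} (1992), 231--243.
\bibitem{BDH} J. Bajpai, D. Dona and H. A. Helfgott, \emph{Growth estimates and diameter bounds for untwisted classical groups}, arXiv:2110.02942.
\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011), 774--819.
\bibitem{Eb} S. Eberhard, \emph{Diameter of classical groups generated by transvections}, arXiv:2308.07086.
\bibitem{EMST} S. Eberhard, E. Maini, L. Sabatini and G. Tracey, \emph{Diameter bounds for arbitrary finite groups and applications}, arXiv:2604.15303.
\bibitem{GHS} M. Garonzi, Z. Halasi and G. Somlai, \emph{On the diameter of Cayley graphs of classical groups with generating sets containing a transvection}, Israel J. Math. (2024), doi:10.1007/s11856-024-2605-1.
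\bibitem{Ha} Z. Halasi, \emph{Diameter of Cayley graphs of $SL(n,p)$ with generating sets containing a transvection}, arXiv:2002.10443.
\bibitem{HMPQ} Z. Halasi, A. Mar\'oti, L. Pyber and Y. Qiao, \emph{An improved diameter bound for finite simple groups of Lie type}, Bull. Lond. Math. Soc. \textbf{51} (2019), 645--657.
\bibitem{He} H. A. Helfgott, \emph{Growth and generation in $SL_2(\mathbb Z/p\mathbb Z)$}, Ann. of Math. (2) \textbf{167} (2008), 601--623.
\bibitem{Ka} W. M. Kantor, \emph{Subgroups of classical groups generated by long root elements}, Trans. Amer. Math. Soc. \textbf{248} (1979), 347--379.
\bibitem{Na} B. K. Natarajan, \emph{On learning sets and functions}, Machine Learning \textbf{4} (1989), 67--97.
\bibitem{Pa} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, Paris, 1985.
\bibitem{PS} L. Pyber and E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016), 95--146.
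\bibitem{VSS} N. A. Vavilov, A. V. Smolensky and B. Sury, \emph{Unitriangular factorizations of Chevalley groups}, J. Math. Sci. \textbf{183} (2012), 584--599.
\bibitem{Wa} A. Wagner, \emph{Groups generated by elations}, Abh. Math. Sem. Univ. Hamburg \textbf{41} (1974), 190--205.
\end{thebibliography}

\end{document}
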